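\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vv}{\mathord{\mathrm{V}}}
\newcommand{\Ll}{\mathord{\mathrm{L}}}
\newcommand{\Hh}{\mathord{\mathrm{H}}}
\newcommand{\Dc}{\mathscr{D}_{\mathrm{c}}}
\newcommand{\Sig}{\varSigma^1_2}
\newcommand{\setof}[2]{\{#1\mid #2\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Definable Sierpi\'nski coverings: a short proof]{A short proof of the Andretta--Notaro theorem on definable Sierpi\'nski coverings}
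\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, Secondary 03E45}
\keywords{Sierpi\'nski coverings, constructibility degrees, breadth, property of Baire}

\begin{abstract}
Andretta and Notaro characterized the existence of \( \Sig \) Sierpi\'nski coverings in terms of the breadth of the constructibility degrees.
We derive their theorem from Shoenfield's theorem and Baire category, using neither forcing nor the Mansfield--Solovay theorem.
\end{abstract}
\maketitle

\section{Introduction}

Two theorems of Sierpi\'nski, dating from 1919 and 1951, turn the Continuum Hypothesis into a problem about covering Euclidean space.
Say that sets \( A_0, \dots, A_{m-1} \) with union \( \R^m \) form a \emph{Sierpi\'nski covering with countable (finite) sections} if, for each \( i \), every line in the direction of the \( i \)-th axis contains only countably (finitely) many points of \( A_i \).
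Then \( \CH \) holds exactly when \( \R^2 \) has such a covering with countable sections, and exactly when \( \R^3 \) has one with finite sections.
Kuratowski and Sierpi\'nski went on to treat every dimension (see \cite{Kur51,Sie51} and the survey \cite{Sim91}): the inequality \( 2^{\aleph_0} \le \aleph_{n+1} \) is equivalent to each of the statements
\begin{gather}
\R^{n+2} \text{ has a Sierpi\'nski covering with countable sections,} \label{eq:countable}\\
\R^{n+3} \text{ has a Sierpi\'nski covering with finite sections.} \label{eq:finite}
\end{gather}

When the pieces are required to be (lightface) \( \Sig \), these become statements about constructibility.
For \( n = 0 \) each is equivalent to \( \R \subseteq \Ll \), by work of T\"ornquist and Weiss \cite{TW15}.
For arbitrary \( n \), Andretta and Notaro \cite{AN24} proved that each is equivalent to the constructibility degrees having breadth at most \( n \).

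Their proof, the only one we know of, has four implications: each kind of covering is built from the bound on the breadth, and each is shown to imply that bound.
Both converses rest on the Mansfield--Solovay perfect set theorem, and both need \( \omega_1^{\Ll} = \omega_1 \).
When this equality fails, the covering is moved to a Cohen extension \( \Ll[r] \) and the argument is rerun there, using that \( \Ll[r] \) has the same \( \omega_1 \) as \( \Ll \) and that its degrees have infinite breadth.

In this paper we prove the theorem by a cycle of three short implications.
The savings come from two observations.
First, projecting along the rational values of the last coordinate turns a covering as in \eqref{eq:finite} into one as in \eqref{eq:countable}, so one construction and one converse suffice.
Second, the existence of a \( \Sig \) covering \emph{implies} \( \omega_1^{\Ll} = \omega_1 \), by a direct category argument.
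Establishing this at the outset removes the Cohen extension and the analysis of its degrees.
It also removes the perfect set theorem, because under \( \omega_1^{\Ll} = \omega_1 \) plain absoluteness controls the countable \( \Sig \) sets.
The bound on the breadth is then read off from a single point of \( \R^{n+2} \).

What is new is this route; the ingredients are older.
The one construction we keep is Sierpi\'nski's, in the definable form given to it in \cite{TW15,AN24}.
The devices of choosing one coordinate rational and another constructible occur inside the converse arguments of both papers.
That the pieces of a covering cannot all have the property of Baire is classical, and is recorded in \cite[Lemma 1]{AN24}, although it plays no part there in the main proof.
Lemma~\ref{lem:Baire} is due to Solovay, and the argument for Lemma~\ref{lem:countable} is that of \cite[Lemma 2.2(2)]{TW15}.

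Section~\ref{sec:prelim} collects the definitions and the textbook results that we quote.
Section~\ref{sec:omega1} proves the two lemmas just mentioned.
Section~\ref{sec:main} proves the theorem of Andretta and Notaro (Theorem~\ref{th:main}), and then recovers the refinements noted in \cite{AN24}.
Section~\ref{sec:questions} recalls a question that our method leaves untouched.

\subsection*{Notation}
We work in \( \ZFC \) and follow \cite{Jec03}.
Without superscripts, \( \omega_1 \) and \( \omega_2 \) are computed in \( \Vv \).
If \( x = (x_0, \dots, x_{m-1}) \), then \( x^{-i} \) is the tuple obtained by deleting the \( i \)-th entry.
In the notation \( \Ll[a] \), a finite tuple \( a \) of reals is coded by a subset of \( \omega \), and \( \Ll[a] = \Ll \) if \( a \) is empty.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sierpi\'nski coverings}
Fix a \( \varDelta^1_1 \) isomorphism between the Euclidean line and \( 2^\omega \) \cite[Theorem 3E.7]{Mos09}.
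Applied in each coordinate, it preserves \( \Sig \) sets, lines parallel to the axes, and relative constructibility.
We may therefore take \( \R = 2^\omega \), with the product topology.
The rationals become a countably infinite \( \varDelta^1_1 \) set \( \Q \), whose members are \( \varDelta^1_1 \) and hence constructible.

The \emph{\( i \)-section} of \( A \subseteq \R^m \) at \( p \in \R^{m-1} \) is \( \setof{x_i}{x \in A \text{ and } x^{-i} = p} \).
Thus a Sierpi\'nski covering restricts the size of the \( i \)-sections of its \( i \)-th piece.

\begin{theorem}[Kuratowski--Ulam, {\cite[Theorem 8.41]{Kec95}}]\label{th:KU}
If \( A \subseteq \R^m \) is non-meager and has the property of Baire, then for each \( i < m \) some \( i \)-section of \( A \) is non-meager and has the property of Baire.
\end{theorem}

\subsection{Constructibility degrees and their breadth}
The \emph{constructibility degrees} are the classes of reals under the relation \( \Ll[x] = \Ll[y] \).
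Ordered by \( x \in \Ll[y] \), they form an upper semi-lattice \( \Dc \) with a least element.
A finite set of degrees is \emph{irredundant} if none of its members lies below the join of the others, and the \emph{breadth} of \( \Dc \) is the supremum of the sizes of such sets.
Irredundance passes to subsets, so \( \Dc \) has breadth at most \( n \) if and only if
\begin{equation}\label{eq:breadth}\tag{\( \star \)}
\forall b \in \R^{n+1} \ \exists i \le n \ \bigl( b_i \in \Ll[b^{-i}] \bigr).
\end{equation}

\subsection{Definability}
Let \( \le_a \) be the canonical well-ordering of \( \Ll[a] \).
We use the following standard facts; see \cite[Chapter 13 and Lemma 25.25]{Jec03}.
\begin{enumerate}[label={\upshape (L\arabic*)}]
\item\label{L1}
For limit \( \delta > \omega \), the set \( \Ll_\delta[a] \) is an initial segment of \( \le_a \), and the restriction of \( \le_a \) to it is defined over \( \Ll_\delta[a] \) by a fixed formula with parameter \( a \).
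\item\label{L2}
A set that is hereditarily countable in \( \Ll[a] \) belongs to \( \Ll_\delta[a] \) for some \( \delta < \omega_1^{\Ll[a]} \).
\item\label{L3}
The map \( (\delta, a) \mapsto \Ll_\delta[a] \) and the satisfaction relation are \( \Delta_1 \) over \( \Hh_{\omega_1} \), and a subset of \( \R^m \) that is \( \Sigma_1 \) over \( \Hh_{\omega_1} \) is \( \Sig \).
\end{enumerate}

Identify \( \R^m \) with \( (2^m)^\omega \).
For a tree \( T \) on \( 2^m \times \omega_1 \) and \( x \in \R^m \), let \( T(x) \) be the tree \( \setof{t \in \omega_1^{<\omega}}{(x {\upharpoonright} \operatorname{lh}(t), t) \in T} \).

\begin{theorem}[Shoenfield, {\cite[Theorems 13.14 and 13.15]{Kan03}}]\label{th:Shoenfield}
For every \( \Sig \) set \( A \subseteq \R^m \) there is a tree \( T \in \Ll \) on \( 2^m \times \omega_1 \) such that \( x \in A \) if and only if \( T(x) \) has an infinite branch.
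Moreover, \( \Sig \) and \( \varPi^1_2 \) statements with parameters in \( \Ll[a] \) are absolute between \( \Ll[a] \) and \( \Vv \).
\end{theorem}

\section{Definable sets and the number of constructible reals}\label{sec:omega1}

The set \( \R \cap \Ll \) is countable exactly when \( \omega_1^{\Ll} < \omega_1 \).
We need one fact about \( \Sig \) sets for each side of this alternative.

\begin{lemma}\label{lem:countable}
If \( \omega_1^{\Ll} = \omega_1 \), then every countable \( \Sig(a) \) set \( X \subseteq \R \) is contained in \( \Ll[a] \).
\end{lemma}

\begin{proof}
Let \( \varphi(x,a) \) be a \( \Sig \) definition of \( X \).
In \( \Ll[a] \) it defines \( X \cap \Ll[a] \), by absoluteness, and this set is countable in \( \Ll[a] \) because \( \omega_1^{\Ll[a]} = \omega_1 \).
So there is a sequence of reals \( \langle y_k \mid k \in \omega \rangle \in \Ll[a] \) for which
\[
\forall x \, \bigl( \varphi(x,a) \Rightarrow \exists k \, (x = y_k) \bigr)
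\]
holds in \( \Ll[a] \).
This statement is \( \varPi^1_2 \), so it holds in \( \Vv \).
\end{proof}

The second fact is usually proved with Cohen forcing \cite[\S 14]{Kan03}.
The proof below is the folklore computation with open sets that underlies the forcing argument.

\begin{lemma}[Solovay]\label{lem:Baire}
If \( \omega_1^{\Ll} < \omega_1 \), then every \( \Sig \) set \( A \subseteq \R^m \) has the property of Baire.
\end{lemma}

\begin{proof}
A set \( c \subseteq (2^m)^{<\omega} \) \emph{codes} the open set of all points extending a member of \( c \).
For open \( U \), let \( U^\perp \) be the complement of the closure of \( U \).
If \( c \) codes \( U \), then the sequences incomparable with every member of \( c \) form a code for \( U^\perp \); and a union of open sets is coded by the union of their codes.
Both operations on codes are absolute for \( \Ll \).
By hypothesis only countably many codes are constructible, so
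\[
G \coloneqq \bigcap \setof{U \cup U^\perp}{U \text{ is open and has a code in } \Ll}
\]
is comeager.
For such \( U \) and for \( x \in G \), we have \( x \in U^\perp \Leftrightarrow x \notin U \).

Take \( T \in \Ll \) for \( A \) as in Theorem~\ref{th:Shoenfield}.
For \( t \in \omega_1^{<\omega} \) and \( 0 < \alpha \le \omega_2 \) put
\[
U^0_t \coloneqq \setof{x}{t \in T(x)},
\qquad
U^\alpha_t \coloneqq \Bigl( \bigcup_{\beta < \alpha} \Bigl( \bigcup_{\xi < \omega_1} U^\beta_{t^\frown \xi} \Bigr)^{\perp} \Bigr)^{\perp}.
\]
Since \( \setof{s}{(s,t) \in T} \) codes \( U^0_t \), the recursion can be run on codes inside \( \Ll \), and every open set occurring in it has a constructible code.
Hence, for \( x \in G \) and \( \alpha > 0 \),
\[
x \in U^\alpha_t \Leftrightarrow \forall \beta < \alpha \ \exists \xi < \omega_1 \ \bigl( x \in U^\beta_{t^\frown \xi} \bigr).
\]
By induction on \( \alpha \), a point \( x \in G \) lies in \( U^\alpha_t \) if and only if \( t \) is a node of \( T(x) \) of rank at least \( \alpha \).
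Here nodes on an infinite branch have rank \( \infty \), and all other nodes have rank below \( \omega_2 \), as \( |T(x)| \le \aleph_1 \).
Therefore \( A \) agrees on \( G \) with the open set \( U^{\omega_2}_\emptyset \).
\end{proof}

\section{Definable Sierpi\'nski coverings}\label{sec:main}

\begin{theorem}[Andretta--Notaro, {\cite[\S 4]{AN24}}]\label{th:main}
Let \( n \in \omega \).
The following conditions are equivalent.
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{main-a}
The breadth of \( \Dc \) is at most \( n \).
\item\label{main-b}
\( \R^{n+2} \) is the union of \( \Sig \) sets \( B_0, \dots, B_{n+1} \) such that, for each \( i \), all \( i \)-sections of \( B_i \) are countable.
\item\label{main-c}
\( \R^{n+3} \) is the union of \( \Sig \) sets \( A_0, \dots, A_{n+2} \) such that, for each \( i \), all \( i \)-sections of \( A_i \) are finite.
\end{enumerate}
\end{theorem}

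The covering in \ref{main-c} will come from permuting the coordinates of a single relation.
For \( a \in \R^n \) and \( z \in \R \cap \Ll[a] \), the set \( I_{a,z} \) of reals \( \le_a z \) is countable in \( \Ll[a] \), by \ref{L1} and \ref{L2}.
Let \( h_{a,z} \) be the \( \le_a \)-least injection of \( I_{a,z} \) into \( \omega \), and define \( S \subseteq \R^3 \times \R^n \) by
\[
(x,y,z,a) \in S \Leftrightarrow z \in \Ll[a] \text{ and } x, y \in I_{a,z} \text{ and } h_{a,z}(x) \le h_{a,z}(y).
\]

\begin{lemma}\label{lem:S}
The set \( S \) is \( \Sig \) and its \( 0 \)-sections are finite.
Any three reals of \( \Ll[a] \), distinct or not, can be listed as \( x, y, z \) so that \( (x,y,z,a) \in S \).
\end{lemma}

\begin{proof}
By \ref{L1}, a limit level \( \Ll_\delta[a] \) containing \( z \) and some injection of \( I_{a,z} \) into \( \omega \) contains \( h_{a,z} \) and identifies it correctly.
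By \ref{L2} there is a countable such level whenever \( z \in \Ll[a] \).
So \( (x,y,z,a) \in S \) if and only if, for some countable limit \( \delta > \omega \), the level \( \Ll_\delta[a] \) contains \( x, y, z \) and satisfies ``\( x, y \le_a z \), the map \( h_{a,z} \) exists, and \( h_{a,z}(x) \le h_{a,z}(y) \)''.
Thus \( S \) is \( \Sig \) by \ref{L3}.

Given \( y, z, a \), there are at most \( h_{a,z}(y) + 1 \) choices for \( x \), and none if this value is undefined.
For the last claim, let \( z \) be the \( \le_a \)-largest of the three reals, and order the other two by their values under \( h_{a,z} \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\ref{main-a}\( \Rightarrow \)\ref{main-c}.
Let \( A_i \) consist of those \( x \in \R^{n+3} \) such that
\[
(x_{\pi(0)}, \dots, x_{\pi(n+2)}) \in S \text{ for some permutation } \pi \text{ with } \pi(0) = i.
\]
By Lemma~\ref{lem:S}, \( A_i \) is a finite union of \( \Sig \) sets with finite \( i \)-sections.
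Given \( x \in \R^{n+3} \), use \eqref{eq:breadth} three times, each time discarding a coordinate that is constructible from the remaining ones.
The \( n \) surviving coordinates form a tuple \( a \) with \( \Ll[a] = \Ll[x] \).
Applied to the three discarded coordinates, Lemma~\ref{lem:S} shows that \( x \) lies in some \( A_i \).

\smallskip

\ref{main-c}\( \Rightarrow \)\ref{main-b}.
For \( i \le n+1 \) let
\begin{equation}\label{eq:projection}
B_i \coloneqq \setof{x \in \R^{n+2}}{\exists q \in \Q \ (x,q) \in A_i}.
\end{equation}
This set is \( \Sig \), and its \( i \)-sections are countable unions of finite sets.
For every \( x \in \R^{n+2} \) there is \( q \in \Q \) with \( (x,q) \notin A_{n+2} \), since \( \Q \) is infinite.
Hence \( x \) lies in some \( B_i \).

\smallskip

\ref{main-b}\( \Rightarrow \)\ref{main-a}.
By the Baire category theorem some \( B_j \) is non-meager.
Its \( j \)-sections are countable, so by Theorem~\ref{th:KU} it lacks the property of Baire.
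Hence \( \omega_1^{\Ll} = \omega_1 \), by Lemma~\ref{lem:Baire}.

Now let \( b \in \R^{n+1} \).
As \( \R \cap \Ll \) is uncountable, there is \( u \in \R \cap \Ll \) with \( (b,u) \notin B_{n+1} \).
Then \( (b,u) \in B_i \) for some \( i \le n \).
That is, \( b_i \) belongs to the \( i \)-section of \( B_i \) at \( (b^{-i}, u) \), which is a countable \( \Sig(b^{-i}, u) \) set.
Lemma~\ref{lem:countable} gives \( b_i \in \Ll[b^{-i}, u] = \Ll[b^{-i}] \), proving \eqref{eq:breadth}.
\end{proof}

\begin{remark}
A real parameter \( e \) can be carried through every step, with \( \Ll[e] \), \( \Ll[e,a] \) and \( \Sig(e) \) in place of \( \Ll \), \( \Ll[a] \) and \( \Sig \).
This gives the relativized theorem of \cite{AN24}, in which \ref{main-a} bounds the breadth of the degrees above that of \( e \).
\end{remark}

\begin{remark}
Staying in \( \Vv \) also avoids a delicate point.
A countable \( \Sig \) set need not be countable in an inner model: if \( \omega_1^{\Ll} < \omega_1 \) and \( r \) is Cohen over \( \Ll \), then \( \R \cap \Ll \) is countable in \( \Vv \) but not in \( \Ll[r] \).
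So the transfer of \ref{main-b} to \( \Ll[r] \) in \cite{AN24} is not a direct instance of Shoenfield absoluteness.
That step is easily mended: by the Mansfield--Solovay theorem, \ref{main-b} bounds the breadth by \( n+1 \), and this bound does pass to \( \Ll[r] \).
\end{remark}

Andretta and Notaro point out that weaker forms of \ref{main-b} and \ref{main-c} still imply \ref{main-a}.
These involve \emph{thin} sets, that is, sets with no non-empty perfect subset or, equivalently, no uncountable Borel subset.
Our argument covers them once Lemma~\ref{lem:countable} is replaced by the Mansfield--Solovay theorem, which says that a thin \( \Sig(a) \) set of reals is contained in \( \Ll[a] \) \cite[Corollary 14.9]{Kan03}.
Only the following supplement uses that theorem.

\begin{proposition}\label{prop:thin}
Suppose that \( \R^{n+3} = A_0 \cup \dots \cup A_{n+2} \), where
\begin{enumerate}[label={\upshape (\roman*)}]
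\item
for \( i \le n \), the set \( A_i \) is \( \Sig \) and its \( i \)-sections are thin,
\item
the \( (n+1) \)-sections of \( A_{n+1} \) are countable,
\item\label{thin-3}
no \( (n+2) \)-section of \( A_{n+2} \) contains \( \Q \).
\end{enumerate}
Then the breadth of \( \Dc \) is at most \( n \).
\end{proposition}

\begin{proof}
The sets \( B_i \) of \eqref{eq:projection} still cover \( \R^{n+2} \), and \( B_{n+1} \) has countable \( (n+1) \)-sections.
For \( i \le n \), the set \( B_i \) is the union over \( q \in \Q \) of the \( \Sig \) sets \( C_{i,q} = \setof{x}{(x,q) \in A_i} \), whose \( i \)-sections are thin.
A thin set with the property of Baire is meager.
So if \( \omega_1^{\Ll} < \omega_1 \), then every \( C_{i,q} \) is meager by Lemma~\ref{lem:Baire} and Theorem~\ref{th:KU}; thus \( B_{n+1} \) is comeager, contradicting Theorem~\ref{th:KU}.
Hence \( \R \cap \Ll \) is uncountable.
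Given \( b \in \R^{n+1} \), choose \( u \in \R \cap \Ll \) with \( (b,u) \notin B_{n+1} \).
Then \( (b,u) \) lies in some \( C_{i,q} \) with \( i \le n \), and the Mansfield--Solovay theorem yields \( b_i \in \Ll[b^{-i}] \).
\end{proof}

A subset of the Euclidean line that is not dense omits a rational, so \ref{thin-3} is implied by the non-density condition of \cite{AN24}, and Proposition~\ref{prop:thin} includes their conditions (c1)--(c3).
It includes (b1)--(b2) as well: multiply each piece of the given covering of \( \R^{n+2} \) by \( \R \), and take \( A_{n+2} = \emptyset \).

\section{Open questions}\label{sec:questions}

A \emph{fog} is a subset of the Euclidean plane that meets every line of some fixed direction in a finite set.
The next question is raised in \cite[\S 5]{AN24}, along with its analogues for clouds and sprays.

\begin{question}[Andretta--Notaro]
If \( n > 0 \) and the breadth of \( \Dc \) is at most \( n \), must the plane be the union of \( n+3 \) fogs of class \( \Sig \), no two with the same direction?
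\end{question}

The proof above does not settle this.
The finiteness in Lemma~\ref{lem:S} comes from varying one coordinate while the other \( n+2 \) stay fixed, whereas a point of the plane is already determined by its projections in two directions.

\end{document}
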